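\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\plim}{\operatornamewithlimits{\mbox{$p$-}\mathrm{lim}}}

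\begin{document}

\title[Density, Measure, and Sharp Bounds for Subframes]
{Density, Measure, and Sharp Bounds for \\ Subframes and Riesz Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Density, frames, Gabor systems, localization, overcompleteness,
Riesz sequences, sparsification.}
\subjclass[2020]{Primary 42C15; Secondary 46C99}

\begin{abstract}
We strengthen the density--measure theorem of Balan, Casazza, Heil, and Landau
for two frames of a Hilbert space. Their equality splits into two
inequalities, each of which needs only one of the two decay hypotheses.
We then show that, with no localization at all, density times measure is a
threshold for selection: a frame of finite density contains subframes at every
density above it and Riesz sequences at every density below it. We determine
the best lower bound that can be guaranteed at each density, and the best
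condition number for weighted subframes. These constants are given by the edges
of Wachter's law, and they cannot be improved even for banded Parseval frames.
The results apply to Gabor systems with arbitrary windows and to exponentials
on arbitrary sets of finite measure.
\end{abstract}

\maketitle

\section{Introduction}

A frame of $n$ vectors in $\C^d$ has redundancy $n/d$, and the reciprocal of
this number is the average of the inner products $\ip{f_i}{\tilde f_i}$ of the
frame elements with their canonical duals. Balan, Casazza, Heil, and Landau
\cite[Thms.~3.4, 3.5]{BCHL} found the infinite-dimensional form of this fact.
Let $\Fc=\set{f_i}_{i\in I}$ and $\Ec=\set{e_j}_{j\in G}$ be frames for the same
space, and let $a\colon I\to G$ have finite upper density. If the matrix
$[\ip{f_i}{e_j}]$ has $\ell^2$-decay along both its rows and its columns, then
\begin{equation}\label{bchl}
D(p,c)\cdot\cM(\Fc;p,c)=\cM(\Ec;p,c).
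\end{equation}
Here $D$ is the density of $I$, and the measure $\cM$ is the average of the
inner products above. They conjectured that $1/\cM$ is a true redundancy: when
$\Ec$ is a Riesz basis, a suitably localized $\Fc$ should contain a frame of
density $1+\eps$.

We improve \eqref{bchl} in its hypotheses and make its meaning quantitative.

First, we separate the two halves of \eqref{bchl}. Row decay alone gives
``$\le$''. Column decay alone gives ``$\ge$'', even for infinite density.
Neither frame has to be tight or a basis, and either inequality can be strict.

Second, we determine what it costs to approach the density in \eqref{bchl}.
This is our main result, Theorem~\ref{main}, which holds for every frame of
finite density. To describe it in the simplest case, let $\Ec$ be a Riesz basis,
let $\Fc$ have frame bounds $A$, $B$ and upper density at most $D$, where $D>1$,
and set
$$\lambda(t)=\frac{\bigl(\sqrt{t(D-1)}-\sqrt{D-t}\,\bigr)^2}{D^2},
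\qquad 0<t<D.$$
For $t>1$, row decay implies that $\Fc$ contains a frame of upper density at
most $t$ with any prescribed lower bound less than $A\lambda(t)$. For $t<1$,
column decay implies that $\Fc$ contains a Riesz sequence of lower density at
least $t$ with any such lower bound. For $t>1$ we also find the best condition
number for a weighted subframe of density $t$. It is smaller than
$$\frac BA\,\biggl(\frac{\sqrt t+1}{\sqrt t-1}\biggr)^2.$$

Third, we prove that these constants are optimal for every $t\ne1$ and every
$D$. In particular, at density $1\pm\eps$ the lower bound that can be guaranteed
has exact order $\eps^2$.

\subsection{Outline}

\subsubsection{Density and Measure}
Section~\ref{sec2} contains the definitions and an inequality between two
arbitrary frames, from which the one-sided forms of \eqref{bchl} follow in
Section~\ref{onesidedsec}. The measure of a frame was studied further in
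\cite{BL07}. The equality \eqref{bchl} was extended to coherent frames in
\cite{CvV} and to reproducing kernels with two decay conditions in \cite{BvV2};
see also \cite{MR}. We only compare frames for a common space. The theorem in
\cite{BCHL} also covers frame sequences with unrelated spans. Their relative
measures need not be real, and we claim nothing new in that case.

\subsubsection{Subframes and Riesz Subsequences}
Theorem~\ref{main} is proved in Section~\ref{mainsec}, applied in
Section~\ref{appsec}, and shown to be optimal in Section~\ref{optsec}.

The existence of subsystems near the critical density is known in considerable
generality. For $\ell^1$-localized frames, subframes were found by Balan,
Casazza, and Landau \cite{BCL} and Riesz subsequences by Casazza and Pfander
\cite{CP}. The closest results to ours are those of Bownik and van Velthoven
\cite{BvV1}, \cite{BvV2}, \cite{BvV3}. They obtain frames of density $1+\eps$
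and Riesz sequences of density $1-\eps$ for reproducing kernels, including
Gabor systems with arbitrary windows and exponentials on unbounded sets. Their
general theorems come from iterating selector forms \cite{Bow} of the
Marcus--Spielman--Srivastava theorem \cite{MSS2}. To our knowledge the optimal
bounds have not been determined before.

In finite dimensions, when only the total number of selected vectors is
prescribed, the constant $\lambda(t)$ for $t<1$ appears in
\cite[Thm.~5.1]{MSS3}, and the ratio $(\sqrt t+1)^2/(\sqrt t-1)^2$ is that of
Batson, Spielman, and Srivastava \cite{BSS}. To control a density one has to
prescribe the number of vectors in every cell of a partition. Chen and Liu
\cite{CL} give explicit Riesz bounds under such constraints, but their
hypotheses allow fewer than one fifth of the critical number of vectors per
cell. Theorem~\ref{cells} reaches the sharp constants in all cells at once, at
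the price of a bounded number of vectors per cell.

Its finite-dimensional core is proved in Appendix~\ref{appendix}, without using
\cite{MSS2}. Several ideas there are borrowed. The two resolvent barriers come
from \cite{BSS}, and the use of a separate family of vectors for each barrier
from \cite{BDM}. Releasing a constraint once few of its variables remain free is
the device of Beck and Fiala \cite{BF}. Second-order descent for a spectral
potential is the method of the recent algorithms for the Kadison--Singer problem
\cite{EJ}, \cite{Kat}, \cite{JSS}. What we add is the concave potential
\eqref{Vdef}, which loses nothing at either end of the spectrum, together with
a count of the negative directions of its second variation.

\subsection{General Notation}
As in \cite{BCHL}, $H$ is a separable Hilbert space, $I$ is countable, and
$a\colon I\to G$ is a map into an infinite group
$G=\prod_{i=1}^d a_i\Z\times\prod_{j=1}^e\Z_{n_j}$. We give $G$ the sup metric,
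using the discrete metric on the finite factors. Put
$$S_N(j)=\set{k\in G:|k-j|\le N/2},\qquad I_N(j)=a^{-1}(S_N(j)).$$
The cardinality $|S_N|$ of $S_N(j)$ does not depend on $j$, and
$|S_{N+M}|/|S_N|\to1$ for fixed $M$. We write $\one$ for the identity operator
and $uu^*$ for $f\mapsto\ip fu\,u$.

\subsection{Notation for Frames and Riesz Sequences}
A sequence $\Fc=\set{f_i}_{i\in I}$ is a frame with bounds $A,B>0$ if
$S=\sum f_if_i^*$ satisfies $A\one\le S\le B\one$. Its condition number is the
least possible $B/A$. The canonical dual is $\tilde f_i=S^{-1}f_i$, and
$\set{S^{-1/2}f_i}$ is a Parseval frame, meaning that its frame operator is
$\one$. For $J\subset I$ let $S_J=\sum_{i\in J}f_if_i^*$. The subsequence
indexed by $J$ is a Riesz sequence with lower bound $\lambda>0$ if
$\norm{\sum_{i\in J}c_if_i}^2\ge\lambda\norm c^2$ for all $c\in\ell^2(J)$.

\section{Density, Localization, and Measure}\label{sec2}

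\subsection{Density and Measure}
The upper density of $J\subset I$ is
$$D^+(J,a)=\limsup_{N\to\infty}\,\sup_{j\in G}\frac{|J\cap I_N(j)|}{|S_N|}.$$
The lower density $D^-(J,a)$ uses $\liminf$ and $\inf$. For a free ultrafilter
$p$ and centers $c=(c_N)$ in $G$, let $D(p,c)=\plim|I_N(c_N)|/|S_N|$.

\begin{definition}[Critical Density]
For a frame $\Fc$ and $\Omega\subset I$, set
$\tau_\Fc(\Omega)=\sum_{i\in\Omega}\ip{f_i}{\tilde f_i}$. Each term lies in
$[0,1]$. The \emph{critical densities} of $\Fc$ are
$$\rho(\Fc;p,c)=\plim_N\frac{\tau_\Fc(I_N(c_N))}{|S_N|},\qquad
\rho^+(\Fc)=\limsup_{N\to\infty}\,\sup_{j\in G}\frac{\tau_\Fc(I_N(j))}{|S_N|},$$
and $\rho^-(\Fc)$, which uses $\liminf$ and $\inf$.
\end{definition}

The measures $\cM(\Fc;p,c)$ and $\cM^\pm(\Fc)$ of \cite{BCHL} are defined in the
same way, with $|I_N|$ as the denominator. Hence, whenever $0<D(p,c)<\infty$,
$$\rho(\Fc;p,c)=D(p,c)\cdot\cM(\Fc;p,c).$$
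For a frame indexed by $G$ itself, critical density and measure coincide.

\subsection{Localization}

\begin{definition}[\cite{BCHL}]
The triple $(\Fc,a,\Ec)$ has \emph{$\ell^2$-row decay} if for each $\eps>0$
there is an $N_\eps$ with
$\sum_{j\notin S_{N_\eps}(a(i))}|\ip{f_i}{e_j}|^2<\eps$ for all $i\in I$.
It has \emph{$\ell^2$-column decay} if for each $\eps>0$ there is an $N_\eps$
with $\sum_{i\notin I_{N_\eps}(j)}|\ip{f_i}{e_j}|^2<\eps$ for all $j\in G$.
\end{definition}

\subsection{A Comparison Inequality}
The next lemma involves only one off-diagonal block of $[\ip{f_i}{e_j}]$.

\begin{lemma}\label{compare}
Let $S_1,S_2,T_1,T_2$ be bounded positive operators on $H$, with $S_1$ of finite
rank. If $S=S_1+S_2\ge A\one$ and $T=T_1+T_2\ge E\one$, where $A,E>0$, then
$$\tr(S^{-1/2}S_1S^{-1/2})^{1/2}\le\tr(T^{-1/2}T_1T^{-1/2})^{1/2}
+\Bigl(\frac{\tr(S_1T_2)}{AE}\Bigr)^{1/2}.$$
In particular, if $\Fc$, $\Ec$ are frames for $H$ with lower bounds $A$, $E$,
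then for finite $\Omega\subset I$ and arbitrary $\Omega'\subset G$,
\begin{equation}\label{triangle}
\tau_\Fc(\Omega)^{1/2}\le\tau_\Ec(\Omega')^{1/2}+
\biggl(\frac1{AE}\sum_{i\in\Omega}\sum_{j\notin\Omega'}
|\ip{f_i}{e_j}|^2\biggr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Both $K=S^{-1/2}S_1S^{-1/2}$ and $Q=T^{-1/2}T_1T^{-1/2}$ lie between $0$ and
$\one$. Let $W=(AE)^{-1}T^{1/2}S_1T^{1/2}$, so that
$\Delta=\tr(W(\one-Q))=\tr(S_1T_2)/(AE)$. The nonzero eigenvalues of $W$ are
those of
$$(AE)^{-1}K^{1/2}S^{1/2}TS^{1/2}K^{1/2}\ge K.$$
Fix $r>0$ and put $\Pi=W(W+r\one)^{-1}$. The function $x/(x+r)$ is increasing
and is at least $x/(1+r)$ on $[0,1]$, so $\tr\Pi\ge(1+r)^{-1}\tr K$. Since
$\Pi\le\one$ and $\Pi\le W/r$, we also have
$$\tr\Pi=\tr(\Pi Q)+\tr(\Pi(\one-Q))\le\tr Q+\Delta/r.$$
Thus $\tr K\le(1+r)(\tr Q+\Delta/r)$. The infimum of the right side over $r$ is
$((\tr Q)^{1/2}+\Delta^{1/2})^2$. For \eqref{triangle}, take
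$S_1=\sum_\Omega f_if_i^*$ and $T_1=\sum_{\Omega'}e_je_j^*$.
\end{proof}

\section{Density and Overcompleteness}

\subsection{One-Sided Relations Between Density and Measure}\label{onesidedsec}

\begin{theorem}[One-Sided Density--Measure]\label{onesided}
Let $\Fc=\set{f_i}_{i\in I}$ and $\Ec=\set{e_j}_{j\in G}$ be frames for $H$, and
let $p$ and $c$ be arbitrary.
\begin{enumerate}
\item[(a)] If $(\Fc,a,\Ec)$ has $\ell^2$-row decay and $D^+(I,a)<\infty$, then
$$\rho(\Fc;p,c)\le\cM(\Ec;p,c)\quad\text{and}\quad\rho^\pm(\Fc)\le\cM^\pm(\Ec).$$
\item[(b)] If $(\Fc,a,\Ec)$ has $\ell^2$-column decay, then
$$\rho(\Fc;p,c)\ge\cM(\Ec;p,c)\quad\text{and}\quad\rho^\pm(\Fc)\ge\cM^\pm(\Ec).$$
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $i\in I_N(j)$ then $S_{N_\eps}(a(i))\subset S_{N+N_\eps}(j)$. Hence
\eqref{triangle} gives
$$\tau_\Fc(I_N(j))^{1/2}\le\tau_\Ec(S_{N+N_\eps}(j))^{1/2}
+\bigl(\eps|I_N(j)|/(AE)\bigr)^{1/2}.$$
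Now $\tau_\Ec(S_{N\pm N_\eps}(j))=\tau_\Ec(S_N(j))+o(|S_N|)$ uniformly in $j$.
Divide by $|S_N|^{1/2}$, take the relevant limit, and let $\eps\to0$.

(b) If $k\in S_{N-N_\eps}(j)$ then $I_{N_\eps}(k)\subset I_N(j)$. Exchanging the
two frames in Lemma~\ref{compare} gives
$$\tau_\Ec(S_{N-N_\eps}(j))^{1/2}\le\tau_\Fc(I_N(j))^{1/2}
+\bigl(\eps|S_N|/(AE)\bigr)^{1/2},$$
and we conclude as before.
\end{proof}

Together, (a) and (b) give \eqref{bchl}. Neither decay hypothesis gives equality
by itself.

\begin{example}
Let $\Ec$ be the standard basis of $\ell^2(\Z)$. For odd $j$ and $m\ge1$, choose
disjoint nonempty finite sets $B_{jm}\subset2\Z$ of distinct sizes, with
normalized indicator functions $w_{jm}$. Define a unitary
$Z\colon\ell^2(2\Z)\to\ell^2(\Z)$ by $Zw_{j1}=e_j$, $Zw_{j,m+1}=w_{jm}$, and
$Zf=f$ for $f$ orthogonal to all $w_{jm}$. Then
$\norm{Ze_i-e_i}\le2|B_{jm}|^{-1/2}$ for $i\in B_{jm}$, and $Ze_i=e_i$ for the
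other even $i$. So $\norm{Ze_i-e_i}\to0$, and the orthonormal basis
$\Fc=\set{Ze_i}_{i\in2\Z}$ has row decay for $a(i)=i$. Yet
$\rho^\pm(\Fc)=\frac12<1=\cM^\pm(\Ec)$. Exchanging the bases, with $G=2\Z$ and
$a(i)=2\lfloor i/2\rfloor$, gives column decay and critical density $2$. \qed
\end{example}

\subsection{Sharp Bounds for Subframes and Riesz Subsequences}\label{mainsec}

For $0<\theta,\delta<1$ define the continuous functions
\begin{align*}
\lambda_-(\theta,\delta)&=\bigl(\sqrt{\theta(1-\delta)}-\sqrt{\delta(1-\theta)}\,\bigr)^2,\\
\lambda_+(\theta,\delta)&=\begin{cases}
\bigl(\sqrt{\theta(1-\delta)}+\sqrt{\delta(1-\theta)}\,\bigr)^2,&\theta+\delta\le1,\\
1,&\theta+\delta>1.\end{cases}
\end{align*}
Below, $\delta$ plays the role of the measure of the frame, and $\theta$ is the
proportion of its elements that we keep.

\begin{theorem}[Density--Measure--Frame Bounds]\label{main}
Let $\Fc=\set{f_i}_{i\in I}$ be a frame for $H$ with frame operator $S$ and
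lower bound $A$, and let $D^+(I,a)\le D<\infty$. Let $\rho,t\in(0,D)$ be
distinct, and fix
$$0<\lambda<\lambda_-(t/D,\rho/D),\qquad\Lambda>\lambda_+(t/D,\rho/D).$$
\begin{enumerate}
\item[(a)] If $\rho^+(\Fc)\le\rho<t$, there is a $J\subset I$ with
$D^+(J,a)\le t$ and $S_J\ge\lambda S$. Thus $\set{f_i}_{i\in J}$ is a frame for
$H$ with lower bound $\lambda A$.
\item[(b)] If $\rho^+(\Fc)\le\rho<t$, there are weights $s_i\ge0$ with
$D^+(\supp s,a)\le t$ and
$$\lambda S\le\sum_{i\in I}s_if_if_i^*\le\Lambda S.$$
\item[(c)] If $t<\rho\le\rho^-(\Fc)$, there is a $J\subset I$ with
$D^-(J,a)\ge t$ such that $\set{f_i}_{i\in J}$ is a Riesz sequence with lower
bound $\lambda A$.
\end{enumerate}
\end{theorem}

We deduce this from a statement in which $G$ plays no role. It is proved in
Appendix~\ref{appendix}.

\begin{theorem}[Selection in Cells]\label{cells}
Let $0<\delta<\theta<1$, $0<\lambda<\lambda_-(\theta,\delta)$, and
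$\Lambda>\lambda_+(\theta,\delta)$. For each of (a), (b) below there are a
constant $K$ and a function $\ell(x)=c_0+c_1x$, with
$$c_0,c_1\ge0,\qquad\ell(\delta)<\theta,\qquad\ell(1)\ge1,$$
that have the following property. For every Parseval frame $\set{g_i}_{i\in I}$
and every partition $\Cc$ of $I$ into finite sets, there is a $J\subset I$ with
\begin{equation}\label{count}
|J\cap C|\le\sum_{i\in C}\ell(\norm{g_i}^2)+K,\qquad C\in\Cc,
\end{equation}
and such that, respectively,
\begin{enumerate}
\item[(a)] $\sum_{i\in J}g_ig_i^*\ge\lambda\one$;
\item[(b)] $\lambda\one\le\sum_{i\in J}s_ig_ig_i^*\le\Lambda\one$ for some
weights $s_i>0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\theta=t/D$ and $\delta=\rho/D$. Tile $G$ by translates of
$Q=\prod a_i\set{0,\dots,n-1}\times\prod\Z_{n_j}$, and let $\Cc$ consist of the
preimages of the tiles under $a$. These are finite, since $D^+(I,a)<\infty$.
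There is an $N_0$, depending on $Q$, such that the tiles meeting $S_N(j)$ lie in
$S_{N+N_0}(j)$, and the tiles contained in $S_N(j)$ cover $S_{N-N_0}(j)$.

(a), (b) Apply Theorem~\ref{cells} to $g_i=S^{-1/2}f_i$. Multiplying by
$S^{1/2}$ on both sides gives the operator inequalities. Since
$\norm{g_i}^2=\ip{f_i}{\tilde f_i}$, we have
$|J\cap C|\le c_0|C|+c_1\tau_\Fc(C)+K$. Summing over the tiles that meet
$S_N(j)$ and letting $N\to\infty$ gives
$$D^+(J,a)\le c_0D+c_1\rho+K/|Q|=D\,\ell(\delta)+K/|Q|.$$
As $K$ and $\ell$ do not depend on $Q$, this is less than $t$ for large $Q$.

(c) Let $P$ be the orthogonal projection of $\ell^2(I)$ onto the range of the
analysis operator of $\Fc$, and let $\set{\mathbf e_i}$ be the standard basis.
The vectors $g_i=(\one-P)\mathbf e_i$ form a Parseval frame for $\ker P$, with
$\norm{g_i}^2=1-\ip{f_i}{\tilde f_i}$. Since
$\lambda_-(1-\theta,1-\delta)=\lambda_-(\theta,\delta)$, we may apply
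Theorem~\ref{cells}(a) with parameters $1-\theta>1-\delta$. Let $J$ be the
complement of the set obtained. Then $\sum_{i\in J}g_ig_i^*\le(1-\lambda)\one$,
so $\norm{(\one-P)c}^2\le(1-\lambda)\norm c^2$ for $c\in\ell^2(J)$. Hence
$$\Bigl\|\sum_{i\in J}c_if_i\Bigr\|^2\ge A\norm{Pc}^2\ge\lambda A\norm c^2.$$
By \eqref{count}, $|J\cap C|\ge c_1\tau_\Fc(C)-(\ell(1)-1)|C|-K$. Summing over
the tiles contained in $S_N(j)$ gives
$$D^-(J,a)\ge c_1\rho-(\ell(1)-1)D-K/|Q|=D\bigl(1-\ell(1-\delta)\bigr)-K/|Q|,$$
which exceeds $t$ for large $Q$.
\end{proof}

\subsection{Applications}\label{appsec}

By Theorem~\ref{onesided}, row decay allows us to replace $\rho^+(\Fc)$ by
$\cM^+(\Ec)$ in Theorem~\ref{main}, and column decay allows us to replace
$\rho^-(\Fc)$ by $\cM^-(\Ec)$. If $\Ec$ is a Riesz basis, both measures equal
$1$, and $\lambda_-(t/D,1/D)$ is the function $\lambda(t)$ of the Introduction.
The following form has simpler constants.

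\begin{corollary}\label{simple}
Let $\Fc$ be a frame for $H$ with bounds $A$, $B$. Let $t>0$, and suppose
$D^+(I,a)\le D<\infty$ with $D>\max\set{1,t}$.
\begin{enumerate}
\item[(a)] Suppose $\rho^+(\Fc)\le1<t$, as is the case if $t>1$ and $\Fc$ has
$\ell^2$-row decay with respect to a Riesz basis. Then $\Fc$ contains a frame of
upper density at most $t$ with lower bound $A(\sqrt t-1)^2/D$. There is also a
weighted frame $\set{s_i^{1/2}f_i}_{i\in J}$ with $D^+(J,a)\le t$ and condition
number less than $(B/A)(\sqrt t+1)^2/(\sqrt t-1)^2$.
\item[(b)] Suppose $t<1\le\rho^-(\Fc)$, as is the case if $t<1$ and $\Fc$ has
$\ell^2$-column decay with respect to a Riesz basis. Then $\Fc$ contains a Riesz
sequence of lower density at least $t$ with lower bound $A(1-\sqrt t)^2/D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\rho=1$ in Theorem~\ref{main}. For $\theta\ne\delta$,
$$\lambda_-(\theta,\delta)
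=\frac{(\theta-\delta)^2}{(\sqrt{\theta(1-\delta)}+\sqrt{\delta(1-\theta)})^2}
>(\sqrt\theta-\sqrt\delta)^2,$$
which gives the lower bounds. For the weighted statement we may enlarge $D$ so
that $D>t+1$. Then $\lambda_+/\lambda_-=(\sqrt r+1)^2/(\sqrt r-1)^2$, where
$r=t(D-1)/(D-t)>t$.
\end{proof}

Now let $\set{k_z}_{z\in\R^n}$ be one of the following: the time-frequency
shifts of a unit vector in $L^2(\R^d)$, with $n=2d$, or the exponentials
$e^{2\pi iz\cdot x}$ in $L^2(\Omega)$, where $\Omega\subset\R^n$ has measure $1$
and may be unbounded. Other finite measures reduce to this one by dilation.

\begin{corollary}[Gabor Systems and Exponentials]\
\begin{enumerate}
\item[(a)] For all $t>1$ and $\eps>0$ there is a weighted frame
$\set{s_z^{1/2}k_z}_{z\in Z}$, where $Z$ has upper Beurling density at most $t$,
with condition number at most $(\sqrt t+1)^2/(\sqrt t-1)^2+\eps$.
\item[(b)] For $1<t\le2$ there is a frame $\set{k_z}_{z\in Z}$, where $Z$ has
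upper Beurling density at most $t$, with bounds $C_1(t-1)^2$ and $C_2$. The
constants $C_1,C_2>0$ are absolute.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $\int k_zk_z^*\,dz=\one$ and $|\ip{k_z}{k_w}|^2=\psi(z-w)$, where
$\psi$ is continuous and integrable and $\psi(0)=1$. Let $\Fc=\set{k_{z_i}}$ be
any frame, and let $a(i)\in\Z^n$ be the integer part of $z_i$. Then $D^+$ is the
upper Beurling density. It is finite, by the upper frame bound and the
continuity of $\psi$ at $0$. Apply Lemma~\ref{compare} with $S_1=S_{I_N(j)}$,
$T=\one$, and $T_1=\int k_zk_z^*\,dz$ over the cube of side $N+2M+2$ centered at
$j$. We have $\tr T_1=(N+2M+2)^n$ and
$\tr(S_1T_2)\le|I_N(j)|\int_{|z|_\infty\ge M}\psi$. Letting $N\to\infty$ and
then $M\to\infty$ shows that $\rho^+(\Fc)\le1$.

We use the following discretization theorem (\cite[Cor.~7.7]{Bow}; see
\cite[Thm.~2.1]{BvV2}). There is an absolute $b>0$ such that, for $0<\eta<1$,
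every continuous Parseval frame of vectors of norm at most $1$ can be sampled,
possibly with repetitions, to give a frame with bounds $(1\pm\eta)b'/\eta^2$ for
some $b'\in[b,2b]$.

For (a), take $\eta$ small, apply Corollary~\ref{simple}(a), and add the weights
of repeated points. For (b), take $\eta=1/2$, so that $A\ge2b$ and $B\le12b$.
Since $\ip{f_i}{\tilde f_i}\ge1/B$, we have $D^+(I,a)\le B\rho^+(\Fc)\le12b$.
Apply Corollary~\ref{simple}(a) with $D=12b+3$. No point occurs more than $B$
times, so deleting repetitions divides the lower bound by at most $B$.
\end{proof}

\subsection{Optimality of the Bounds}\label{optsec}

No localization hypothesis improves the constants in Theorem~\ref{main}. We
normalize $\rho=1$.

\begin{theorem}[Optimality]\label{optimal}
Let $D>1$, $t\in(0,D)\setminus\set1$, and $\eps>0$, and write
$\lambda_\pm=\lambda_\pm(t/D,1/D)$. Let $\set{e_j}$ be the standard basis of
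$\ell^2(\Z)$. There are a Parseval frame $\Fc$ for $\ell^2(\Z)$ and a map
$a\colon I\to\Z$ such that $D^+(I,a)\le D$, $\rho^\pm(\Fc)=1$,
$\ip{f_i}{e_j}=0$ whenever $|a(i)-j|$ exceeds a fixed constant, and the
following hold.
\begin{enumerate}
\item[(a)] If $t>1$, $D^-(J,a)\le t$, and $S_J\ge\lambda\one$, then
$\lambda\le\lambda_-+\eps$.
\item[(b)] If $t>1$, $s_i\ge0$, $D^-(\supp s,a)\le t$, and
$0<\lambda\one\le\sum s_if_if_i^*\le\Lambda\one$, then
$\lambda/\Lambda\le\lambda_-/\lambda_++\eps$.
\item[(c)] If $t<1$, $D^+(J,a)\ge t$, and $\set{f_i}_{i\in J}$ is a Riesz
sequence with lower bound $\lambda$, then $\lambda\le\lambda_-+\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\theta=t/D$, $\delta=1/D$, and $d=\lceil\delta n\rceil$. Let
$w_1,\dots,w_n\in\C^d$ be the columns of the first $d$ rows of a Haar random
$n\times n$ unitary matrix. They form a Parseval frame. For
$s\in[0,2D]^n$ and continuous $\psi$, let
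$$L_n(\psi,s)=\frac1d\tr\psi\Bigl(\sum_ks_kw_kw_k^*\Bigr),\qquad
\bar L_n(\psi,s)=\mathbf E\,L_n(\psi,s).$$
We use two facts about random matrices.

The first is Wachter's law \cite{Wac}, \cite{Col}. If
$J_n\subset\set{1,\dots,n}$ and $|J_n|/n\to\theta$, then
$\bar L_n(\psi,\chi_{J_n})\to\int\psi\,d\mu$. The probability measure $\mu$
consists of a continuous part whose support is the interval with endpoints
$(\sqrt{\theta(1-\delta)}\pm\sqrt{\delta(1-\theta)})^2$, an atom at $0$ exactly
when $\theta<\delta$, and an atom at $1$ exactly when $\theta+\delta>1$. In
particular $\lambda_\pm\in\supp\mu$.

The second is concentration of measure \cite[Thm.~5.17]{Mec}. A real function on
the unitary group that is $M$-Lipschitz for the Hilbert--Schmidt norm differs
from its mean by more than $r$ with probability at most $2e^{-cnr^2/M^2}$, where
$c>0$ is absolute.

\smallskip
\emph{Construction}.
For a polynomial $\psi$, the function $L_n(\psi,s)$ is $O(n^{-1/2})$-Lipschitz
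in the unitary matrix and $O(1)$-Lipschitz in $s$ for the sup norm. For fixed
$r$, a deviation of size $r$ therefore has probability at most $2e^{-c'n^2}$,
while $[0,2D]^n$ has an $r$-net of size $e^{O(n)}$. Also, $\norm{w_k}^2$ is
$2$-Lipschitz with mean $d/n\ge\delta$. By the Borel--Cantelli lemma and
polynomial approximation, we can fix one matrix for each $n$ so that
$\min_k\norm{w_k}^2\ge\delta/2$ for large $n$, and
\begin{equation}\label{uniform}
\sup_{s\in[0,2D]^n}|L_n(\psi,s)-\bar L_n(\psi,s)|\to0
\quad\text{for every continuous }\psi.
\end{equation}
Let $\Fc_n$ consist of a copy of $\set{w_k}$ in each block
$\ell^2(\set{md,\dots,md+d-1})$, $m\in\Z$, and let $a$ send the $m$th copy to
$md$. This is a banded Parseval frame with density $n/d\le D$ and
$\rho^\pm=1$. We show that each of (a)--(c) holds for all large $n$. If one does
not, we restrict to a subsequence along which it fails.

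\smallskip
\emph{Parts} (a) \emph{and} (c).
In (a), some block contains at most $td$ elements of $J$. Enlarge them to a set
$J_n$ of size $\lfloor td\rfloor$. In (c), some block contains at least $td$
elements of $J$. Let $J_n$ consist of $\lceil td\rceil$ of them. In both cases
$|J_n|/n\to\theta$, and $\sum_{J_n}w_kw_k^*$ has no eigenvalue in
$(0,\lambda_-+\eps)$. Choose $\psi\ge0$ supported in this interval, with
$\psi(\lambda_-)>0$. Then $L_n(\psi,\chi_{J_n})=0$ while $\int\psi\,d\mu>0$,
contradicting \eqref{uniform}.

\smallskip
\emph{Part} (b).
Scale so that $\Lambda=1$, and put $r=\lambda_-/\lambda_++\eps$. On some block
the weights $s$ are supported in a set $J_n$ of size $\lfloor td\rfloor$. As
$s_k\norm{w_k}^2\le1$, they lie in $[0,2D]$. Let $\psi$ be the distance to
$[r,1]$. Then $L_n(\psi,s)=0$, so $\bar L_n(\psi,s)\to0$. Since $\psi$ is
convex, $\tr\psi(\cdot)$ is convex on Hermitian matrices. Thus
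$\bar L_n(\psi,\cdot)$ is convex, and it is invariant under permutations. If
$\bar s_n$ is the mean of $s$ over $J_n$, it follows that
$$0\le\bar L_n(\psi,\bar s_n\chi_{J_n})\le\bar L_n(\psi,s)\to0.$$
For a limit point $\bar s$ of $(\bar s_n)$ we get
$\int\psi(\bar sx)\,d\mu(x)=0$. Hence $\bar s\lambda_-\ge r$ and
$\bar s\lambda_+\le1$, contradicting the definition of $r$.
\end{proof}

\appendix
\section{Selection with Two Barriers}\label{appendix}

We prove Theorem~\ref{cells}. We first introduce the potential, then prove a
finite-dimensional selection result, and finally choose the parameters and pass
to the limit.

\subsection{The Potential}
Let $0<\beta\le\alpha$ and $x,y\ge0$, with $y>0$ or $\beta<\alpha$. Put
$X=1+\alpha x$ and $Y=1-\beta y$. If $Y>0$, define
\begin{equation}\label{Vdef}
V(\alpha,\beta,x,y)=\frac z{z+\gamma},\qquad\text{where}\quad
z=\frac xX+\frac yY,\quad\gamma=\frac1\beta-\frac1\alpha.
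\end{equation}
If $Y\le0$, put $V=1$. Then $V$ is continuous, takes values in $[0,1]$, and is
nondecreasing in $x$ and $y$. We extend it by $V=0$ for $\beta=0$, and the
extension is lower semicontinuous. One may think of $V$ as the probability that
a vector will be kept.

\begin{lemma}\label{concave}
If $0<\beta<\alpha$ and $Y_+=\max\set{Y,0}$, then
\begin{equation}\label{Valt}
1-V=\frac{(\alpha-\beta)XY_+}{\alpha X-\beta Y_+},
\end{equation}
and $V$ is a concave function of $(x,y)\in[0,\infty)^2$.
\end{lemma}

\begin{proof}
For $Y>0$ we have $z+\gamma=1/(\beta Y)-1/(\alpha X)$, which gives \eqref{Valt}.
Its right side is $(\alpha-\beta)X\,h(Y/X)$, where
$h(r)=r_+/(\alpha-\beta r_+)$ is convex on $(-\infty,1]$. The perspective
$X\,h(Y/X)$ of a convex function is convex, and $(X,Y)$ is affine in $(x,y)$.
\end{proof}

\subsection{The Finite-Dimensional Case}

\begin{proposition}\label{finite}
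Let $\Cc$ be a partition of a finite set $I$. Let $\set{u_i}_{i\in I}$ and
$\set{v_i}_{i\in I}$ lie in two finite-dimensional Hilbert spaces, with all
$v_i\ne0$. Let $0<\beta_0<\alpha_0$, $0<\eta<1$, and $\omega_i>0$ for $i\in I$.
Then there are $s_i\ge0$ such that
\begin{equation}\label{three}
\sum_i(s_i-\alpha_0)u_iu_i^*\le\one,\quad
\sum_i(\beta_0-s_i)v_iv_i^*\le\one,\quad
\sum_i\omega_is_i\le1+\alpha_0\sum_i\omega_i,
\end{equation}
and, for every $C\in\Cc$,
$$|C\cap\supp s|\le(1+\eta)\sum_{i\in C}
V(\alpha_0,\beta_0,\norm{u_i}^2,\norm{v_i}^2)^{1-\eta}+11000\,\eta^{-8}.$$
\end{proposition}

\begin{proof}
Put $\varphi(r)=\min\set{1,(1+\eta)r^{1-\eta}}$, $\sigma=\eta/8$,
$K_0=104^2\eta^{-8}$, and
$$b_C=1+\sum_{i\in C}\varphi\bigl(V(\alpha_0,\beta_0,\norm{u_i}^2,\norm{v_i}^2)\bigr).$$

\emph{Step 1: An extremal state}.
A \emph{state} is a family of pairs $0\le\beta_i\le\alpha_i$, $i\in I$, for which
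$$U=\one+\sum_i(\alpha_0-\alpha_i)u_iu_i^*\qquad\text{and}\qquad
L=\one+\sum_i(\beta_i-\beta_0)v_iv_i^*$$
are positive definite. Given a state, set
$$x_i=\ip{U^{-1}u_i}{u_i},\quad y_i=\ip{L^{-1}v_i}{v_i}>0,\quad
V_i=V(\alpha_i,\beta_i,x_i,y_i),\quad g_C=\sum_{i\in C}\varphi(V_i).$$
Call $C$ \emph{crowded} if more than $b_C+K_0$ of its indices have $\beta_i>0$.
Define
$$\Theta=\sum_i\omega_i\alpha_i+\kappa\biggl(\tr U^{-1}+\tr L^{-1}
+\sum_{C\text{ crowded}}\frac1{b_C-g_C}\biggr),$$
with $\Theta=\infty$ if some crowded cell has $g_C\ge b_C$. At the state
$\alpha_i=\alpha_0$, $\beta_i=\beta_0$ we have $g_C=b_C-1$. So we can fix
$\kappa>0$ such that $\Theta\le1+\alpha_0\sum\omega_i$ at that state.

Being crowded is an open condition, and each $g_C$ is lower semicontinuous.
Hence $\Theta$ is lower semicontinuous. On a sublevel set the $\alpha_i$ are
bounded, and $U$, $L$ are bounded below by a positive multiple of $\one$. Thus
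sublevel sets are compact, and $\Theta$ attains its minimum. Fix a minimizing
state. If it has no crowded cell, then $s_i=\beta_i$ satisfies all the
conclusions. Assume, for a contradiction, that it has $m\ge1$ crowded cells.

Let $\Ac$ be the set of indices in crowded cells with $\beta_i>0$ and
$\varphi(V_i)<1$, and let $n=|\Ac|$. In a crowded cell, at most $g_C<b_C$
indices have $\varphi(V_i)=1$. Therefore
\begin{equation}\label{many}
n>K_0m.
\end{equation}
For $i\in\Ac$ we have $0<V_i<1/(1+\eta)$. So $Y_i>0$ and $\gamma_i>0$, in the
notation of \eqref{Vdef}. Since $\beta_i\gamma_i\le1$, we get
\begin{equation}\label{active}
\frac{V_i}{1-V_i}=\frac{z_i}{\gamma_i}\le\frac1\eta,\qquad
\frac{\beta_iy_i}{Y_i}\le\beta_iz_i\le\frac1\eta,\qquad
\frac1{Y_i}=1+\frac{\beta_iy_i}{Y_i}\le\frac2\eta.
\end{equation}
From now on $i,k\in\Ac$, and symbols without arguments refer to the minimizing
state.

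\smallskip
\emph{Step 2: The perturbation}.
For small $t$, define $\alpha_k(t)$ and $\beta_k(t)$ by
\begin{equation}\label{path}
\begin{aligned}
\frac1{\alpha_k(t)}-\frac{x_k}{X_k}&=\frac1{\alpha_kX_k(1+t)}+\sigma\gamma_kt^2,\\
\frac1{\beta_k(t)}+\frac{y_k}{Y_k}&=\frac1{\beta_kY_k(1+t)}-\sigma\gamma_kt^2.
\end{aligned}
\end{equation}
Then $\beta_k(t)=\beta_k+(\beta_k/Y_k)t+O(t^2)$ and
$$\alpha_k(t)=\alpha_k+\frac{\alpha_k}{X_k}t
-\alpha_k^2\Bigl(\frac{x_k}{X_k^2}+\sigma\gamma_k\Bigr)t^2+O(t^3).$$
For small $h\in\R^\Ac$, replace $(\alpha_k,\beta_k)$ by
$(\alpha_k(h_k),\beta_k(h_k))$ for each $k\in\Ac$. This gives a state with the
same crowded cells. In a crowded cell, a term of $g_C$ whose index is not in
$\Ac$ either stays $0$ or starts at its largest possible value $1$. Freezing
these terms gives a smooth function $\tilde g_C(h)\ge g_C(h)$, with equality at
$h=0$. So $\Theta$ still has a local minimum at $h=0$ when $g_C$ is replaced by
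$\tilde g_C$.

For $i\in\Ac\cap C$ put
$F_i(t,x,y)=(b_C-g_C)^{-2}\varphi\bigl(V(\alpha_i(t),\beta_i(t),x,y)\bigr)$.
Let $q(h)$ be the quadratic term of the Taylor expansion at $0$ of
$$\tr U(h)^{-1}+\tr L(h)^{-1}+\sum_{i\in\Ac}F_i(h_i,x_i(h),y_i(h)).$$
The quadratic term of $\sum\omega_k\alpha_k(h_k)$ is nonpositive. By the chain
rule and minimality, $q\ge0$ on the common kernel of the $m$ differentials
$d\tilde g_C(0)$. Hence
\begin{equation}\label{index}
q\text{ has at most $m$ negative eigenvalues.}
\end{equation}
We will show that it has at least $n/K_0$.

\smallskip
\emph{Step 3: Moving one coordinate}.
Suppose that $h_k=t$ and all other coordinates vanish. The operators
$U_k=U+\alpha_ku_ku_k^*$ and $L_k=L-\beta_kv_kv_k^*$ do not change with $t$.
They are positive definite, the second because $Y_k>0$. By the
Sherman--Morrison formula, $U_k^{-1}u_k=U^{-1}u_k/X_k$ and
$L_k^{-1}v_k=L^{-1}v_k/Y_k$. Thus $x_k/X_k=\ip{U_k^{-1}u_k}{u_k}$,
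$y_k/Y_k=\ip{L_k^{-1}v_k}{v_k}$, and $z_k$ do not change with $t$. Moreover,
$$U(t)^{-1}=U_k^{-1}+\frac{U_k^{-1}u_ku_k^*U_k^{-1}}{1/\alpha_k(t)-x_k/X_k},\qquad
L(t)^{-1}=L_k^{-1}-\frac{L_k^{-1}v_kv_k^*L_k^{-1}}{1/\beta_k(t)+y_k/Y_k}.$$
Substituting \eqref{path}, we obtain
\begin{equation}\label{resolvent}
\begin{aligned}
U(t)^{-1}&=U^{-1}+\Bigl(\frac{\alpha_k}{X_k}t-\sigma\gamma_k\alpha_k^2t^2\Bigr)
U^{-1}u_ku_k^*U^{-1}+O(t^3),\\
L(t)^{-1}&=L^{-1}-\Bigl(\frac{\beta_k}{Y_k}t+\sigma\gamma_k\beta_k^2t^2\Bigr)
L^{-1}v_kv_k^*L^{-1}+O(t^3).
\end{aligned}
\end{equation}
Subtracting the equations in \eqref{path} gives
$z_k+\gamma_k(t)=(z_k+\gamma_k)/(1+t)-2\sigma\gamma_kt^2$. Hence
\begin{equation}\label{Vpath}
V_k(t)=V_k\bigl(1+t+2\sigma(1-V_k)t^2\bigr)+O(t^3).
\end{equation}
Put $w_k=(1-\eta)F_k(0,x_k,y_k)>0$. By \eqref{Vpath}, the coefficient of $t^2$
in $F_k(t,x_k(t),y_k(t))$ is
\begin{equation}\label{own}
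w_k\bigl(2\sigma(1-V_k)-\eta/2\bigr)\le-\sigma w_k.
\end{equation}

Differentiating \eqref{Vdef}, the partial derivatives of $F_k$ at $(0,x_k,y_k)$
are
$$\mu_k=\partial_xF_k=\frac{w_k(1-V_k)}{z_kX_k^2},\qquad
\nu_k=\partial_yF_k=\frac{w_k(1-V_k)}{z_kY_k^2}.$$
By \eqref{active},
\begin{equation}\label{munu}
\mu_kx_k\le w_k,\qquad\nu_ky_k\le2w_k/\eta.
\end{equation}
The formulas for $\partial_xF_k$ and $\partial_yF_k$ hold along the curve
$(t,x_k(t),y_k(t))$, with $w_k$ proportional to $V_k(t)^{1-\eta}$. Also
$V_k'(0)=V_k$, $X_k'(0)=\alpha_kx_k$, and $Y_k'(0)=-\beta_ky_k$. So the
logarithmic derivatives of $\partial_xF_k$ and $\partial_yF_k$ along this curve
at $t=0$ are
$$\chi_k^+=1-\eta-\frac{V_k}{1-V_k}-\frac{2\alpha_kx_k}{X_k},\qquad
\chi_k^-=1-\eta-\frac{V_k}{1-V_k}+\frac{2\beta_ky_k}{Y_k}.$$
By \eqref{active}, $|\chi_k^\pm|\le3/\eta$.

\smallskip
\emph{Step 4: The second variation}.
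Let $M_+=\one+\sum_i\mu_iu_iu_i^*$ and $M_-=\one+\sum_i\nu_iv_iv_i^*$. By the
chain rule, $q=q_1+q_2$, where $q_1$ is the quadratic term of
$\tr(M_+U(h)^{-1})+\tr(M_-L(h)^{-1})$ and
$$q_2(h)=\frac12\sum_iF_i''(\xi_i,\xi_i),\qquad\xi_i=(h_i,dx_i(h),dy_i(h)).$$
Here $F_i''$ is the Hessian of $F_i$ at $(0,x_i,y_i)$.

Put $A_h=\sum_k(\alpha_k/X_k)h_ku_ku_k^*$ and
$B_h=\sum_k(\beta_k/Y_k)h_kv_kv_k^*$. Expanding the inverses shows that $q_1$ is
the sum of a diagonal form and the positive semidefinite form
$$P(h)=\tr(M_+U^{-1}A_hU^{-1}A_hU^{-1})+\tr(M_-L^{-1}B_hL^{-1}B_hL^{-1}).$$

Write $\xi_i=h_i\pi_i+\zeta_i$. Here $\pi_i=(1,x_i'(0),y_i'(0))$ is the tangent
to the curve of Step~3, and by \eqref{resolvent},
$$\zeta_i=\Bigl(0,\ \sum_{k\ne i}\frac{\alpha_k}{X_k}|\ip{U^{-1}u_k}{u_i}|^2h_k,\
-\sum_{k\ne i}\frac{\beta_k}{Y_k}|\ip{L^{-1}v_k}{v_i}|^2h_k\Bigr).$$
The terms $\frac12h_i^2F_i''(\pi_i,\pi_i)$ are diagonal. The mixed terms
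$h_iF_i''(\pi_i,\zeta_i)$ sum to $N(h)=\sum_{i\ne k}N_{ik}h_ih_k$, where
$$N_{ik}=\chi_i^+\mu_i\frac{\alpha_k}{X_k}|\ip{U^{-1}u_k}{u_i}|^2
-\chi_i^-\nu_i\frac{\beta_k}{Y_k}|\ip{L^{-1}v_k}{v_i}|^2.$$
Finally $F_i''(\zeta_i,\zeta_i)\le0$, by Lemma~\ref{concave} and because
$\varphi$ is concave and nondecreasing. Deleting these last terms gives a form
$\tilde q\ge q$, which is $P+N$ plus a diagonal form.

We compute the diagonal of $\tilde q$ from Step~3. When only $h_k$ is nonzero,
$\zeta_k=0$ and $\xi_i=\zeta_i$ for $i\ne k$. So the deletion keeps $F_k$ intact
and replaces each other $F_i$ by its linearization in $(x,y)$. Define
\begin{align*}
m_k^+&=\norm{U^{-1}u_k}^2+\sum_{i\ne k}\mu_i|\ip{U^{-1}u_k}{u_i}|^2,\\
m_k^-&=\norm{L^{-1}v_k}^2+\sum_{i\ne k}\nu_i|\ip{L^{-1}v_k}{v_i}|^2,\\
d_k&=\gamma_k(\alpha_k^2m_k^++\beta_k^2m_k^-)+w_k>0.
\end{align*}
Then \eqref{resolvent} and \eqref{own} give $\tilde q_{kk}\le-\sigma d_k$.
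Consequently,
\begin{equation}\label{qhat}
q(h)\le\hat q(h):=P(h)+N(h)-\sum_k(P_{kk}+\sigma d_k)h_k^2.
\end{equation}

\smallskip
\emph{Step 5: Estimates for $P$ and $N$}.
By \eqref{active}, both $x_k/X_k^2$ and $y_k/Y_k^2$ are at most
$2\gamma_k/\eta^2$. Hence
$$\Gamma_k:=\frac{\alpha_k^2x_k}{X_k^2}m_k^++\frac{\beta_k^2y_k}{Y_k^2}m_k^-
\le2\eta^{-2}(d_k-w_k).$$
With \eqref{munu}, this gives
\begin{equation}\label{Pest}
P_{kk}=\Gamma_k+\Bigl(\frac{\alpha_kx_k}{X_k}\Bigr)^2\mu_kx_k
+\Bigl(\frac{\beta_ky_k}{Y_k}\Bigr)^2\nu_ky_k\le3\eta^{-3}d_k.
\end{equation}
By Cauchy--Schwarz, $|\ip{U^{-1}u_k}{u_i}|^2\le x_ix_k$ and
$|\ip{L^{-1}v_k}{v_i}|^2\le y_iy_k$. Using \eqref{munu} and
$|\chi_i^\pm|\le3/\eta$, we find
$$N_{ik}^2\le\frac{36w_i}{\eta^3}\biggl(
\frac{\alpha_k^2x_k}{X_k^2}\mu_i|\ip{U^{-1}u_k}{u_i}|^2
+\frac{\beta_k^2y_k}{Y_k^2}\nu_i|\ip{L^{-1}v_k}{v_i}|^2\biggr).$$
Since $w_i\le d_i$, summing first over $i$ and then over $k$ gives
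\begin{equation}\label{Nest}
\sum_{i\ne k}\frac{N_{ik}^2}{d_id_k}\le36\eta^{-3}\sum_k\frac{\Gamma_k}{d_k}
\le81\eta^{-6}n.
\end{equation}

\smallskip
\emph{Step 6: Counting negative eigenvalues}.
Let $\hat Q$ be the symmetric matrix of $\hat q$ in the variables
$d_k^{1/2}h_k$. Its diagonal entries all equal $-\sigma$. Let $\Pi$ be the
spectral projection for its negative eigenvalues, and let $r$ be the rank of
$\Pi$. Then $\tr(\Pi\hat Q)\le\tr\hat Q=-\sigma n$.

We bound $\tr(\Pi\hat Q)$ from below using the three terms in \eqref{qhat}. The
first contributes a nonnegative amount. By \eqref{Nest} and Cauchy--Schwarz for
the Hilbert--Schmidt norm, the second contributes at least
$-9\eta^{-3}\sqrt{rn}$. By \eqref{Pest}, the third contributes at least
$-4\eta^{-3}r$. As $r\le\sqrt{rn}$, we conclude that
$\sigma n\le13\eta^{-3}\sqrt{rn}$. With \eqref{many}, this gives
$$r\ge\frac{\eta^8n}{104^2}=\frac n{K_0}>m.$$
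Since $q\le\hat q$, this contradicts \eqref{index}.
\end{proof}

\subsection{Proof of Theorem~\ref{cells}}
Zero vectors may be discarded, because $\ell$ will be nonnegative. So assume
that all $g_i\ne0$.

\smallskip
\emph{Choice of parameters}.
By continuity there is a $\vartheta\in(\delta,\theta)$ with
$\lambda<\lambda_-(\vartheta,\delta)$ and $\Lambda>\lambda_+(\vartheta,\delta)$.
For $\xi>0$ and $\zeta\in(\delta,\vartheta)$, put
$$\alpha_0=\frac{\vartheta+\xi}{1+\xi},\qquad
\beta_0=\frac{\vartheta-\zeta}{1-\zeta}.$$
Then $0<\beta_0<\vartheta<\alpha_0$, and \eqref{Valt} gives
\begin{equation}\label{start}
V(\alpha_0,\beta_0,\xi/\alpha_0,\zeta/\beta_0)=\vartheta.
\end{equation}
With $r_-=\zeta/(1-\zeta)$ and $r_+=\xi/(1+\xi)$, we have
\begin{align*}
\beta_0(1-\delta/\zeta)&=\vartheta(1-\delta)+\delta(1-\vartheta)
-\vartheta\delta/r_--(1-\vartheta)(1-\delta)r_-,\\
\alpha_0(1+\delta/\xi)&=\vartheta(1-\delta)+\delta(1-\vartheta)
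+\vartheta\delta/r_++(1-\vartheta)(1-\delta)r_+.
\end{align*}
Take $r_-$ to be the geometric mean of $\delta/(1-\delta)$ and
$\vartheta/(1-\vartheta)$. Then $\zeta\in(\delta,\vartheta)$, and the first
expression equals $\lambda_-(\vartheta,\delta)$. The infimum of the second over
$0<r_+<1$ is $\lambda_+(\vartheta,\delta)$.

In both cases let $v_i=(\zeta/(\beta_0\delta))^{1/2}g_i$. In case (a), choose
$\xi$ so large that $\lambda(1+\vartheta/\xi)\le\lambda_-(\vartheta,\delta)$,
and let $u_i=(\xi/\alpha_0)^{1/2}\mathbf e_i\in\ell^2(I)$. In case (b), choose
$\xi$ with $\alpha_0(1+\delta/\xi)\le\Lambda$, and let
$u_i=(\xi/(\alpha_0\delta))^{1/2}g_i$.

In either case $\norm{u_i}^2$ and $\norm{v_i}^2$ are nondecreasing affine
functions of $\norm{g_i}^2$. By Lemma~\ref{concave},
$V(\alpha_0,\beta_0,\norm{u_i}^2,\norm{v_i}^2)=\Phi(\norm{g_i}^2)$ for a
concave, nondecreasing function $\Phi\colon[0,1]\to[0,1]$. We have
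$\Phi(\delta)=\vartheta$ by \eqref{start}, and $\Phi(1)=1$ because
$\zeta>\delta$. Let $\ell$ be the tangent line to $\Phi$ at $\delta$, raised by
$(\theta-\vartheta)/2$. Then $c_0,c_1\ge0$, $\ell(\delta)<\theta$, and
$\ell(1)\ge1$. Choose $\eta$ so small that
$(1+\eta)r^{1-\eta}\le r+(\theta-\vartheta)/2$ on $[0,1]$, and put
$K=11000\,\eta^{-8}$. Then $(1+\eta)\Phi^{1-\eta}\le\ell$. Neither $\ell$ nor
$K$ depends on the frame or the partition.

\smallskip
\emph{Passage to the limit}.
Let $\set{h_m}_{m\ge1}$ be dense in the unit ball, and set
$\epsilon_i=\sum_m2^{-m}|\ip{h_m}{g_i}|^2>0$. As $\sum\epsilon_i\le1$, there is
a summable positive sequence $(\omega_i)$ such that $\epsilon_i/\omega_i$
vanishes at infinity. Let $I^{(n)}$ be finite sets increasing to $I$. Apply
Proposition~\ref{finite} to $I^{(n)}$, with cells $C\cap I^{(n)}$ and with the
spans of the $u_i$ and of the $v_i$, $i\in I^{(n)}$, as the two spaces. Extend
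the resulting weights $s^{(n)}$ by zero.

By \eqref{three}, $\sum_i\omega_is_i^{(n)}$ is bounded in $n$. So along a
subsequence $s_i^{(n)}\to s_i$ for every $i$. Since the cells are finite,
$J=\supp s$ satisfies \eqref{count}. The first inequality in \eqref{three} and
Fatou's lemma give
$$s_i\le\alpha_0(1+1/\xi)=1+\vartheta/\xi\ \text{ in case (a)},\qquad
\sum_is_ig_ig_i^*\le\Lambda\one\ \text{ in case (b)}.$$
In both cases $\sum s_ig_ig_i^*$ is bounded. The second inequality in
\eqref{three} gives
$$\sum_is_i^{(n)}|\ip{h_m}{g_i}|^2\ge
\beta_0\sum_{i\in I^{(n)}}|\ip{h_m}{g_i}|^2-\frac{\beta_0\delta}\zeta\norm{h_m}^2.$$
Since $|\ip{h_m}{g_i}|^2\le2^m(\epsilon_i/\omega_i)\,\omega_i$, the tails of the
sum on the left are small uniformly in $n$. We may therefore let $n\to\infty$.
By density of the $h_m$,
$$\sum_is_ig_ig_i^*\ge\beta_0(1-\delta/\zeta)\one=\lambda_-(\vartheta,\delta)\one.$$
This proves (b). In case (a), dividing by $1+\vartheta/\xi$ gives
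$\sum_{i\in J}g_ig_i^*\ge\lambda\one$. \qed

\end{document}
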